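\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lip}{\textnormal{Lip}}
\newcommand{\Id}{\textnormal{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Vortex patches for the ideal MHD equations]{On the vortex patch problem for the ideal MHD equations:\\ a short proof}
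\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hmidi's theorem on the local existence and uniqueness of solutions of Yudovich type for the two-dimensional ideal MHD equations. It covers both the vortex patches bounded by a magnetic field line and the generalized patches. The solution comes from one application of the contraction principle to the pressure force, written in Lagrangian coordinates. The only regularity estimates that we quote are those of Calder\'on--Zygmund, Schauder and Morrey.

For a patch, the same argument shows that existence and uniqueness hold without any non-degeneracy assumption on the magnetic field.
\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

A planar incompressible fluid with no viscosity and no resistivity is described by the ideal MHD system
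\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
\partial_t v+v\cdot\nabla v+\nabla P=b\cdot\nabla b,\qquad t>0,\ x\in\RR^2,\\
\partial_t b+v\cdot\nabla b=b\cdot\nabla v,\\
\Div v=\Div b=0,\\
(v,b)_{|t=0}=(v_0,b_0).
\end{array}\right.
\end{equation}
Here $v$ is the velocity, $b$ the magnetic field and $P$ the total pressure. The system is locally well-posed in $H^s$ for $s>2$, see \cite{Sch,Sec}.

When $b=0$ we recover the Euler equations, for which much rougher data are allowed. The vorticity $\omega=\curl v$ is transported, and Yudovich \cite{Y} obtained a unique global solution for $\omega_0\in L^1\cap L^\infty$. In particular a \emph{vortex patch} $\omega_0=\chi_\Omega$ remains a patch. Chemin \cite{Ch} proved that the regularity of its boundary persists, by propagating derivatives along tangent vector fields; see also \cite{BC}. In the presence of a magnetic field, $\omega$ is coupled to the current $j=\curl b$ through
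$$
(\partial_t+v\cdot\nabla)\omega=b\cdot\nabla j,\qquad
(\partial_t+v\cdot\nabla)j=b\cdot\nabla\omega+2\partial_1b\cdot\nabla v^2-2\partial_2b\cdot\nabla v^1 .
$$
The last two terms are products of singular integrals of $\omega$ and $j$, so that Yudovich's argument breaks down. Hmidi \cite{H} nevertheless solved the problem for patches bounded by a magnetic field line, in the class
\begin{equation}\label{class}
v,b\in L^\infty([0,T];\Lip),\qquad \omega,j\in L^\infty([0,T];L^1\cap L^\infty),
\end{equation}
where $\Lip=W^{1,\infty}(\RR^2)$. Our purpose is to give a simpler proof of his result.

Throughout the paper, solutions are taken in the sense of distributions, the initial fields are bounded and divergence-free, and the velocity tends to zero at infinity. The last convention means that $v$ is given by the Biot--Savart law, as in \cite{H}; it excludes accelerated changes of frame. We denote by $\psi_t=\psi(t,\cdot)$ the flow of $v$.

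\begin{Theo}[{\cite[Theorem 1.4]{H}}]\label{thm1}
Let $\omega_0=\chi_\Omega$, where $\Omega$ is a bounded simply connected domain of class $W^{2,\infty}$, and let $b_0=\nabla^\perp\varphi_0$ with $j_0\in L^1\cap W^{1,p}$ for some $p\in]2,\infty[$. Suppose that
\begin{enumerate}
\item $b_0$ is tangent to $\partial\Omega$, so that $\varphi_0$ takes a constant value $\lambda$ on $\partial\Omega$;
\item for some $\delta,\eta>0$ one has $|b_0|>\delta$ on the set $\{|\varphi_0-\lambda|<\eta\}$.
\end{enumerate}
Then, for some $T>0$, the system \eqref{MHD} has a unique solution in the class \eqref{class}. The boundary of $\psi_t(\Omega)$ is of class $W^{2,\infty}$ for every $t\in[0,T]$.
\end{Theo}

\begin{rema}
Hmidi deduces this result from a theorem on generalized patches, \cite[Theorem 6.1]{H}. We prove that theorem in full as well, see Corollary \ref{coro}. The classification of stationary patches in \cite{H} is an independent result and is not considered here.
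\end{rema}

\begin{rema}
It is suggested in \cite[Remark 1.8]{H} that assumption (2) might be unnecessary. Theorem \ref{thm3} confirms this for existence and uniqueness. The assumption cannot simply be deleted from the assertion on the boundary: for $b_0=0$, Kiselev and Luo \cite{KL} constructed $C^2$ patches whose curvature becomes unbounded instantly.
\end{rema}

\medskip
\noindent{\bf Outline of the proof.}
The proof in \cite{H}, which is the only one we know of, is Eulerian. It combines a priori estimates for the co-normal derivatives with H\"older estimates for the solution truncated by a moving cut-off. These use Littlewood--Paley theory, Calder\'on's commutator theorem, two paradifferential commutator estimates and an algebraic identity for the quadratic terms. The data are then regularized, with uniform control of all the assumptions, in order to apply the theory of smooth solutions.

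We replace all these steps by two observations. The first is that the bounded functions which have an $L^p$ derivative along $b_0$, and are H\"older continuous where $b_0$ is small, form an algebra $\cA$ in which the div--curl system can be solved. The second is that in Lagrangian coordinates $v+b$ and $v-b$ are carried by the flow of the \emph{fixed} field $b_0$, and this flow preserves $\cA$. They are therefore explicit affine functions of the pressure force $Q=(\nabla P)\circ\psi$. The div--curl system satisfied by $Q$ then becomes a fixed point equation, which is contracting for short times.

Several ingredients come from earlier work. The use of one directional derivative, together with the divergence and the curl, to recover a full gradient is due to Chemin \cite{Ch}. Taking the divergence and the curl of that derivative is also a familiar device. Measuring the co-normal regularity in $L^p$ and localizing along level sets of $\varphi_0$ are ideas of \cite{H}, and our uniqueness argument is the energy estimate used there. The variables $v\pm b$ are Elsasser's \cite{E}. For the Euler equations, Lagrangian arguments appear in \cite{FZ}, in a H\"older algebra, and in \cite{CS,He} for patches; the last paper builds on work of Serfati.

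The Lagrangian form of \eqref{MHD} as a wave equation along $b_0$ is classical. The works closest to our construction are those of Zhang \cite{Z} and Giardi \cite{G}, who use it for a constant $b_0$ and $v_0\in H^s$. In particular, Giardi treats the Lagrangian div--curl system as a perturbation of the flat one and recovers incompressibility after the fixed point, as we do. What we add is the algebra $\cA$, which makes such a scheme work for a variable $b_0$ and a discontinuous vorticity, using only the product inequality of $\cA$.

\medskip
Section \ref{tools} contains three lemmas on $\cA$. In Section \ref{general} we state a general existence theorem, deduce Hmidi's two theorems from it, and prove it. Section \ref{degenerate} deals with degenerate magnetic fields.

\section{Basic tools}\label{tools}

We fix $p\in]2,\infty[$, set $\alpha\triangleq1-\frac2p$, and adopt the following notation.
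\begin{itemize}
\item The letter $C$ stands for constants depending only on $p$ and on the initial data, and $\DD(x,r)$ for the open disc of center $x$ and radius $r$.
\item For a vector field $X\in\Lip$ we set $\partial_Xf\triangleq\Div(Xf)$. The space $W^p_X$ consists of the functions $f\in L^1\cap L^\infty$ with $\partial_Xf\in L^p$.
\item $Du=(\partial_ku^l)_{l,k}$ is the Jacobian matrix of $u$. The chain rule $D(u\circ\phi)=(Du\circ\phi)D\phi$ holds almost everywhere when $u$ is Lipschitz and $\phi$ is bi-Lipschitz.
\item Functions of $x$ and of a time parameter are always jointly Borel, and integrals in the parameter are taken pointwise in $x$.
\item We identify $\RR^2$ with $\CC$ and set $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. The entries of $Du$ are linear combinations of the real and imaginary parts of $\partial u$ and $\bar\partial u$. With $\ell(M)\triangleq\tr M+i(M_{21}-M_{12})$ we have
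\begin{equation}\label{complex}
2\partial u=\Div u+i\curl u=\ell(Du),\qquad X\cdot\nabla u=X\,\partial u+\overline X\,\bar\partial u .
\end{equation}
\end{itemize}

\subsection{Classical estimates}
Besides Morrey's embedding $W^{1,p}\hookrightarrow C^\alpha$, we use two standard estimates for the operator $\partial$; see \cite[Chapters II--III]{St} and \cite[Chapter 4]{GT}. The \emph{Calder\'on--Zygmund inequality} states that if $1<a<\infty$, $u\in L^a+L^\infty$ and $\partial u\in L^a$, then
\begin{equation}\label{CZ}
\|Du\|_{L^a}\le C_a\|\partial u\|_{L^a}.
\end{equation}
The \emph{interior Schauder estimate} states that if $u$ is bounded and $\partial u\in C^\alpha(\DD(x,2r))$, then
\begin{equation}\label{Sch}
\|Du\|_{C^\alpha(\DD(x,r))}\le C_{\alpha,r}\big(\|u\|_{L^\infty}+\|\partial u\|_{C^\alpha(\DD(x,2r))}\big).
\end{equation}

\subsection{Function spaces}
Let $b_0\in\Lip$ be divergence-free. Its flow $(\Phi_s)_{s\in\RR}$ is a group of measure-preserving bi-Lipschitz maps. Let $U\subset\RR^2$ be an open set such that, for some $\delta>0$,
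\begin{equation}\label{U}
\{|b_0|<\delta\}\subset U\qquad\hbox{and}\qquad \Phi_s(U)=U\quad\hbox{for all } s\in\RR .
\end{equation}
We define a Banach space $\cA$ of complex-valued functions by the norm
$$
\|f\|_{\cA}\triangleq\|f\|_{L^\infty}+\|f\|_{L^{3/2}}+\|\partial_{b_0}f\|_{L^p}+[f]_U,
\qquad [f]_U\triangleq\operatorname*{ess\,sup}_{x,y\in U}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
$$
The norm of a matrix is the sum of the norms of its entries. We also define a Banach space $E$ of Lipschitz vector fields by
$$
\|u\|_E\triangleq\|u\|_{L^\infty}+\|Du\|_{\cA}.
$$

\begin{lem}\label{algebra}
For $f,g\in\cA$ and $|s|\le1$,
$$
\|fg\|_\cA\le\|f\|_\cA\|g\|_\cA,\qquad \|f\circ\Phi_s\|_\cA\le C\|f\|_\cA .
$$
Moreover $\|\int_Sf_\tau\,d\tau\|\le|S|\sup_{\tau\in S}\|f_\tau\|$, in $\cA$ and in $E$, for any parameter set $S$ of finite measure.
\end{lem}

\begin{proof}
For $f\in L^p$ and $\theta\in C_c^\infty$ we have
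$$
\int(f\circ\Phi_s-f)\,\theta\,dx=\int f\,(\theta\circ\Phi_{-s}-\theta)\,dx
=-\int_0^s\!\!\int f\,b_0\cdot\nabla(\theta\circ\Phi_{-\sigma})\,dx\,d\sigma .
$$
Compactly supported Lipschitz functions can be used as test functions, by mollification. Hence this quantity is bounded by $|s|\,\|\partial_{b_0}f\|_{L^p}\|\theta\|_{L^{p'}}$. Divided by $s$, it tends to $\langle\partial_{b_0}f,\theta\rangle$ as $s\to0$. By duality,
$$
\|\partial_{b_0}f\|_{L^p}=\sup_{s\ne0}|s|^{-1}\|f\circ\Phi_s-f\|_{L^p},
$$
both sides being possibly infinite. It follows that each of the last three terms of $\|\cdot\|_\cA$ is a seminorm $N$ satisfying $N(fg)\le\|f\|_{L^\infty}N(g)+N(f)\|g\|_{L^\infty}$. This gives the product inequality.

Since the maps $\Phi_s$ commute and preserve the measure, composition with $\Phi_s$ leaves the first three terms of the norm unchanged. Since $\Phi_s$ is Lipschitz and preserves $U$, it multiplies the fourth by at most $C$. The last assertion is Minkowski's inequality, applied to each term.
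\end{proof}

\begin{lem}\label{transport}
If $b_0\in E$, then $\|u\circ\Phi_s\|_E\le C\|u\|_E$ for all $u\in E$ and $|s|\le1$.
\end{lem}

\begin{proof}
Set $M_s=Db_0\circ\Phi_s$, so that $\|M_s\|_\cA\le C$. Iterating $D\Phi_s=I+\int_0^sM_\sigma D\Phi_\sigma\,d\sigma$ gives, with convergence in $L^\infty$,
$$
D\Phi_s-I=\sum_{n\ge1}\int_0^s\!\int_0^{s_1}\!\!\cdots\!\int_0^{s_{n-1}}M_{s_1}\cdots M_{s_n}\,ds_n\cdots ds_1 .
$$
By Lemma \ref{algebra} the $n$-th term has norm at most $C^n/n!$ in $\cA$. Thus $\|D\Phi_s-I\|_\cA\le C$, and we conclude by applying Lemma \ref{algebra} to $D(u\circ\Phi_s)=(Du\circ\Phi_s)D\Phi_s$.
\end{proof}

\subsection{The div--curl system}
For $F\in L^{3/2}\cap L^\infty$ we set
$$
\cK F\triangleq\frac{x}{2\pi|x|^2}\star F,\qquad\hbox{so that}\qquad 2\partial\,\cK F=F .
$$
The kernel belongs to $L^{3/2}+L^3$ and $F\in L^3\cap L^{3/2}$. Hence $\cK F$ is continuous, vanishes at infinity, and is bounded by $C\|F\|_{L^{3/2}\cap L^\infty}$. The Biot--Savart law reads $v=\cK(i\omega)$.

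\begin{lem}\label{divcurl}
The operator $\cK$ is bounded from $\cA$ to $E$.
\end{lem}

\begin{proof}
Let $\|F\|_\cA\le1$ and $u=\cK F$. By \eqref{CZ}, $\|u\|_{L^\infty}+\|Du\|_{L^{3/2}}+\|Du\|_{L^p}\le C$.

\smallskip
$\bullet$ {\it Co-normal regularity.} Set $w=b_0\cdot\nabla u\in L^p$. In the sense of distributions,
\begin{equation}\label{leibniz}
\partial_kw=\partial_{b_0}\partial_ku+\partial_kb_0\cdot\nabla u,\qquad k=1,2,
\end{equation}
as one sees by mollifying $u$. The last term is bounded in $L^p$. Therefore so is $2\partial w-\partial_{b_0}F$, and \eqref{CZ} gives $\|w\|_{W^{1,p}}\le C$. Returning to \eqref{leibniz}, we get $\|\partial_{b_0}Du\|_{L^p}\le C$.

\smallskip
$\bullet$ {\it Pointwise bounds.} Fix $r>0$ with $4r\|Db_0\|_{L^\infty}<\delta$. To bound $\|Du\|_{L^\infty}+[Du]_U$ it suffices to prove that, uniformly in $x\in\RR^2$,
\begin{equation}\label{local}
\|Du\|_{L^\infty(\DD(x,r))}+[Du]_{U\cap\DD(x,r)}\le C .
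\end{equation}
If $|b_0(x)|\le\delta/2$, then $\DD(x,2r)\subset U$ by \eqref{U}, and \eqref{local} follows from \eqref{Sch}. Otherwise $|b_0|\ge\delta/4$ on $\DD(x,r)$, and on this disc \eqref{complex} yields
\begin{equation}\label{recover}
\partial u=\tfrac12F,\qquad \bar\partial u=\big(w-\tfrac12\,b_0F\big)\big/\,\overline{b_0}.
\end{equation}
Since $b_0\in\Lip$ and $\|w\|_{C^\alpha}\le C$ by Morrey's embedding, we obtain \eqref{local} again.
\end{proof}

\section{Generalized vortex patches}\label{general}

\subsection{General statement}
Both of Hmidi's existence theorems are special cases of the next one.

\begin{Theo}\label{thm2}
Let $b_0\in\Lip$ and let $U$ be an open set satisfying \eqref{U}. Suppose that $\omega_0,j_0\in W^p_{b_0}$ and $[\omega_0]_U+[j_0]_U<\infty$. Then, for some $T>0$, the system \eqref{MHD} has a unique solution in the class \eqref{class}. It satisfies $\partial_b\omega,\partial_bj\in L^\infty([0,T];L^p)$, and the field lines are frozen into the fluid:
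\begin{equation}\label{frozen}
\frac{d}{ds}\,\psi_t(\Phi_s(x))=b\big(t,\psi_t(\Phi_s(x))\big)\qquad\hbox{for all } t\in[0,T],\ s\in\RR,\ x\in\RR^2 .
\end{equation}
\end{Theo}

In the following statement, $\Sigma$ is the complement of the set of points near which both $\omega_0$ and $j_0$ are of class $C^\alpha$.

\begin{Coro}[{\cite[Theorem 6.1]{H}}]\label{coro}
Let $X_0=\nabla^\perp\varphi_0$ and $b_0=\nabla^\perp\{G(\varphi_0)\}$, where $\varphi_0\in W^{2,\infty}(\RR^2)$, $G'\in W^{2,\infty}(\RR)$ and $\inf|G'|>0$. Suppose that
\begin{enumerate}
\item $\omega_0,j_0\in W^p_{X_0}$;
\item $(1-\rho)\omega_0$ and $(1-\rho)j_0$ belong to $C^\alpha$ for some $\rho\in C_c^\infty$;
\item $\Sigma$ is compact and $\dist\big(\varphi_0(\{|X_0|\le\delta_0\}),\varphi_0(\Sigma)\big)>0$ for some $\delta_0>0$.
\end{enumerate}
Then, for some $T>0$, the system \eqref{MHD} has a unique solution in the class \eqref{class}. If $X(t)$ is the push-forward of $X_0$, defined by $X(t)\circ\psi_t=\partial_{X_0}\psi_t$, then
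$$
X,\ \partial_{X_0}\psi\in L^\infty([0,T];\Lip)\qquad\hbox{and}\qquad\omega(t),j(t)\in W^p_{X(t)}\quad\hbox{for all }t\in[0,T].
$$
\end{Coro}

\subsection{Proofs of Theorem \ref{thm1} and Corollary \ref{coro}}\label{deduce}
In both cases $\varphi_0\circ\Phi_s=\varphi_0$, so any set defined by a condition on the value of $\varphi_0$ is invariant under $\Phi_s$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Applying \eqref{CZ} to $b_0$ and then to its derivatives, we get $Db_0\in W^{1,p}$, hence $b_0\in\Lip$. By assumption (2), the set $U=\{|\varphi_0-\lambda|>\eta/2\}$ satisfies \eqref{U}. As $\varphi_0$ is Lipschitz, $U$ lies at a positive distance from $\partial\Omega$, and so $[\chi_\Omega]_U<\infty$. Assumption (1) and the Gauss--Green formula give $\partial_{b_0}\chi_\Omega=0$. The conditions on $j_0$ follow from $j_0\in L^1\cap W^{1,p}$. Thus Theorem \ref{thm2} applies.

The field $b_0$ is tangent to the Jordan curve $\partial\Omega$ and has no zero on it, so this curve is a periodic orbit $s\mapsto\Phi_s(x_0)$. The boundary of $\psi_t(\Omega)$ is parametrized by $\gamma(s)=\psi_t(\Phi_s(x_0))$. By \eqref{frozen}, $\gamma'=b(t,\gamma)$ is Lipschitz. It does not vanish because $\psi_t$ is bi-Lipschitz. Hence the boundary is of class $W^{2,\infty}$.
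\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
For $m,X\in\Lip$, the formula $\partial_{mX}f=m\,\partial_Xf+fX\cdot\nabla m$ shows that
\begin{equation}\label{mult}
W^p_X\subset W^p_{mX}.
\end{equation}
Both $g=G'(\varphi_0)$ and $1/g$ belong to $\Lip$, and $b_0=gX_0$. Hence $b_0\in\Lip$ and $\omega_0,j_0\in W^p_{b_0}$.

Choose $\eta>0$ smaller than the distance in (3), and set $U=\{x:\dist(\varphi_0(x),\varphi_0(\Sigma))>\eta\}$, with $U=\RR^2$ if $\Sigma$ is empty. Then \eqref{U} holds with $\delta=\delta_0\inf|G'|$, and $\overline U\cap\Sigma=\varnothing$. By (2) and compactness, $\overline U$ is covered by the exterior of a disc and finitely many discs, on each of which $\omega_0$ and $j_0$ are $C^\alpha$. This cover has a Lebesgue number and the two functions are bounded, so $[\omega_0]_U+[j_0]_U<\infty$.

Thus Theorem \ref{thm2} applies. From \eqref{frozen} we get
$$
\partial_{X_0}\psi_t=\frac{b(t)\circ\psi_t}{g},\qquad X(t)=\frac{b(t)}{g\circ\psi_t^{-1}} .
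$$
Both fields are bounded in $\Lip$, and $\omega(t),j(t)\in W^p_{b(t)}\subset W^p_{X(t)}$ by \eqref{mult}.
\end{proof}

\subsection{Lagrangian formulation}\label{lagrange}
We now work under the assumptions of Theorem \ref{thm2}, so that $\omega_0,j_0\in\cA$. By Liouville's theorem, $v_0=\cK(i\omega_0)$ and $b_0=b_\infty+\cK(ij_0)$ for a constant $b_\infty$. Lemma \ref{divcurl} gives $v_0,b_0\in E$, and in particular Lemma \ref{transport} is available.

In the variables $z^\pm\triangleq v\pm b$, the system \eqref{MHD} is equivalent to
\begin{equation}\label{Els}
\partial_tz^\pm+z^\mp\cdot\nabla z^\pm=-q,\qquad \curl q=0,\qquad\Div z^\pm=0,\qquad z^\pm_{|t=0}=z_0^\pm,
\end{equation}
where $q=\nabla P$. A formal computation tells us which equations to solve. Taking the divergence gives $\Div q=-\tr(Dz^+Dz^-)$. Since $b$ is the push-forward of $b_0$, the functions $Z^\pm=z^\pm\circ\psi$ and $Q=q\circ\psi$ should satisfy $(\partial_t\mp b_0\cdot\nabla)Z^\pm=-Q$.

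Accordingly we take $Q$ as the only unknown, we \emph{define}
\begin{equation}\label{def}
Z^\pm(t)\triangleq z_0^\pm\circ\Phi_{\pm t}-\int_0^tQ(\tau)\circ\Phi_{\pm(t-\tau)}\,d\tau,\qquad
\psi_t\triangleq\Id+\frac12\int_0^t(Z^++Z^-)(\tau)\,d\tau,
\end{equation}
and, with $A\triangleq(D\psi)^{-1}$, we ask that
\begin{equation}\label{pressure}
\ell(DQ\,A)=-\tr(DZ^+A\,DZ^-A).
\end{equation}

\begin{prop}\label{fixed}
For some $T\in]0,1]$, the equations \eqref{def}--\eqref{pressure} have a solution on $[0,T]$ such that $Q(t)$ and $Z^\pm(t)$ are bounded in $E$, $\|D\psi_t-I\|_\cA\le\frac12$, $\|A(t)-I\|_\cA\le1$, and $Q(t)$ vanishes at infinity.
\end{prop}

\begin{proof}
Since $\ell(D\cK F)=F$, the equation \eqref{pressure} holds at any fixed point of
$$
\cT Q\triangleq\cK\Big(\ell\big(DQ\,(I-A)\big)-\tr(DZ^+A\,DZ^-A)\Big).
$$
Write $\|\cdot\|$ for the supremum over $[0,T]$ of the norm in $E$ for vector fields, and of the norm in $\cA$ for matrices. We work in the complete metric space $\{\|Q\|\le R\}$, where $R\ge1$ and $RT\le1$. The constants below do not depend on $R$ or $T$.

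By Lemmas \ref{algebra} and \ref{transport}, $\|Z^\pm\|\le C$ and $\|D\psi-I\|\le CT$. For small $T$ the latter is at most $\frac12$, and the series $A=\sum_{n\ge0}(I-D\psi)^n$ gives $\|A-I\|\le2\|D\psi-I\|$. Lemmas \ref{algebra} and \ref{divcurl} then yield
$$
\|\cT Q\|\le C_1(RT+1)\le2C_1
$$
for some constant $C_1\ge1$. We fix $R=2C_1$.

For two elements $Q_1,Q_2$ of the ball, \eqref{def} and the identity $A_1-A_2=A_1(A_2^{-1}-A_1^{-1})A_2$ give
$$
\|Z_1^\pm-Z_2^\pm\|+\|A_1-A_2\|\le CT\|Q_1-Q_2\| .
$$
Consequently
$$
\|\cT Q_1-\cT Q_2\|\le C\Big(T\|Q_1-Q_2\|+R\|A_1-A_2\|+\sum_\pm\|Z_1^\pm-Z_2^\pm\|\Big)\le CRT\|Q_1-Q_2\| .
$$
Thus $\cT$ is a contraction for small $T$. Its fixed point takes values in the range of $\cK$, so it vanishes at infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{proof}
Let $Q$ be given by Proposition \ref{fixed}. Since $\psi_t-\Id$ is $\frac12$-Lipschitz, the maps $\psi_t$ are uniformly bi-Lipschitz homeomorphisms of the plane. We set
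$$
z^\pm\triangleq Z^\pm\circ\psi^{-1},\qquad q\triangleq Q\circ\psi^{-1},\qquad v\triangleq\tfrac12(z^++z^-),\qquad b\triangleq\tfrac12(z^+-z^-),
$$
all compositions being taken at fixed time. These fields are bounded in $\Lip$, and $\psi$ is the flow of $v$ by \eqref{def}. By the chain rule, \eqref{pressure} means that
\begin{equation}\label{q}
\curl q=0,\qquad\Div q=-\tr(Dz^+Dz^-).
\end{equation}
Dominated convergence in \eqref{def} shows that $Z^\pm(t)\to\pm b_\infty$ at infinity, so $v(t)$ vanishes at infinity.

\medskip
$\bullet$ {\it The evolution equations.} By \eqref{def},
\begin{equation}\label{char0}
Z^\pm(t)\circ\Phi_{\mp t}=z_0^\pm-\int_0^tQ(\tau)\circ\Phi_{\mp\tau}\,d\tau .
\end{equation}
Hence $Z^\pm$, and with them $z^\pm$, are Lipschitz in $(t,x)$, and $(\partial_t\mp b_0\cdot\nabla)Z^\pm=-Q$ almost everywhere. Subtracting these two equations gives $\partial_t(b\circ\psi)=b_0\cdot\nabla\partial_t\psi$. Integrating in time, we get $b\circ\psi=b_0\cdot\nabla\psi$. This proves \eqref{frozen} almost everywhere, and then everywhere, because $\psi_t(\Phi_s(x))$ is locally Lipschitz and the right-hand side of \eqref{frozen} is continuous.

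The map $(t,s)\mapsto\psi_t(\Phi_s(x))$ is therefore $C^1$, and its partial derivatives are the values of $v$ and $b$ at the image point. It follows that $Y^\pm_t\triangleq\psi_t\circ\Phi_{\mp t}$ is the flow of $z^\mp$. Together with \eqref{char0}, this reads
\begin{equation}\label{char}
Y_t^\pm=\Id+\int_0^tz^\mp(\tau)\circ Y_\tau^\pm\,d\tau,\qquad
z^\pm(t)\circ Y_t^\pm=z_0^\pm-\int_0^tq(\tau)\circ Y_\tau^\pm\,d\tau .
\end{equation}
Differentiating in $t$ gives the first equation of \eqref{Els}.

\medskip
$\bullet$ {\it Incompressibility.} Fix a sign, and set $Y=Y^\pm$, $J=DY$ and $M=Dz^\pm\circ Y$. Differentiating \eqref{char} in $x$, we find
$$
J(t)=I+\int_0^t(Dz^\mp\circ Y)\,J\,d\tau,\qquad (MJ)(t)=Dz_0^\pm-\int_0^t(Dq\circ Y)\,J\,d\tau .
$$
We take the right-hand sides as representatives of $J$ and $MJ$. For almost every $x$ they are Lipschitz in $t$, and $J$ is invertible. The product rule applied to $M=(MJ)J^{-1}$ then gives
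\begin{equation}\label{grad}
Dz^\pm(t)\circ Y_t^\pm=Dz_0^\pm-\int_0^t\big(Dq+Dz^\pm Dz^\mp\big)(\tau)\circ Y_\tau^\pm\,d\tau .
\end{equation}
By \eqref{q} the right-hand side has zero trace, so $\Div z^\pm=0$. Thus $(v,b)$ solves \eqref{MHD}, and the flows $\psi$ and $Y^\pm$ preserve the measure.

\medskip
$\bullet$ {\it Regularity of the vorticity and the current.} The matrices $Dz^\pm\circ\psi=DZ^\pm A$ are bounded in $\cA$. In particular $Dz^\pm$ is bounded in $L^2\cap L^\infty$. Since $Dq$ is symmetric, the antisymmetric part of \eqref{grad} yields
$$
\|(\omega\pm j)(t)\|_{L^1}\le\|\omega_0\pm j_0\|_{L^1}+C\int_0^t\|Dz^+\|_{L^2}\|Dz^-\|_{L^2}\,d\tau\le C .
$$
This proves \eqref{class}. Now fix $t\in[0,T]$ and let $f$ be $\omega(t)$ or $j(t)$, so that $\|f\circ\psi_t\|_\cA\le C$. For $\theta\in C_c^\infty$, a change of variables and the identity $b\circ\psi=b_0\cdot\nabla\psi$ give
$$
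\Big|\int f\,b(t)\cdot\nabla\theta\,dx\Big|=\Big|\int(f\circ\psi_t)\,b_0\cdot\nabla(\theta\circ\psi_t)\,dx\Big|\le\|f\circ\psi_t\|_\cA\|\theta\|_{L^{p'}} .
$$
Hence $\|\partial_{b(t)}f\|_{L^p}\le C$ for every $t\in[0,T]$.

\medskip
$\bullet$ {\it Uniqueness.} For any solution in the class \eqref{class}, the inequality \eqref{CZ} shows that $Dv$ and $Db$, and hence all the nonlinear terms, are bounded in $L^2$. Let $\PP$ be the orthogonal projection of $L^2$ onto divergence-free fields. The field
$$
v(t)-v_0+\int_0^t\PP(v\cdot\nabla v-b\cdot\nabla b)\,d\tau
$$
has zero divergence and zero curl, so it is harmonic. It is the sum of an $L^2$ field and a field vanishing at infinity, so it is zero by the mean value property. As $v\cdot\nabla b-b\cdot\nabla v$ is divergence-free, we obtain $\partial_tz^\pm=-\PP(z^\mp\cdot\nabla z^\pm)$.

The differences $e^\pm=z_1^\pm-z_2^\pm$ of two solutions with the same data are therefore Lipschitz in time with values in $L^2$, bounded in $H^1$, and satisfy
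$$
\partial_te^\pm=-\PP\big(z_1^\mp\cdot\nabla e^\pm+e^\mp\cdot\nabla z_2^\pm\big),\qquad e^\pm(0)=0 .
$$
Taking the inner product with $e^\pm$ gives
$$
\frac{d}{dt}\|e^\pm\|_{L^2}^2\le2\|Dz_2^\pm\|_{L^\infty}\|e^+\|_{L^2}\|e^-\|_{L^2},
$$
and Gronwall's lemma shows that $e^\pm=0$. This completes the proof of Theorem \ref{thm2}, and hence of Theorem \ref{thm1} and Corollary \ref{coro}. \qed

\section{Degenerate magnetic fields}\label{degenerate}

This section is not needed for the preceding results. For a patch, a different choice of algebra allows $b_0$ to vanish on the boundary, or even identically.

\begin{Theo}\label{thm3}
The existence and uniqueness assertions of Theorem \ref{thm1} hold without assumption $(2)$. The boundary of $\psi_t(\Omega)$ is then of class $C^{1+\alpha}$. It is of class $W^{2,\infty}$ if $b_0$ has no zero on $\partial\Omega$.
\end{Theo}

\begin{proof}
As before, $b_0\in\Lip$. Set $\Gamma=\partial\Omega$ and redefine $\cA$, and with it $E$, by
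$$
\|f\|_\cA\triangleq\|f\|_{L^\infty}+\|f\|_{L^{3/2}}+\|\nabla f\|_{L^p(\RR^2\setminus\Gamma)} .
$$
Then $\omega_0,j_0\in L^1\cap\cA$. Lemma \ref{algebra} follows from the product rule, the chain rule and Minkowski's inequality, since $\Phi_s(\Gamma)=\Gamma$. If $X\in\Lip$ is divergence-free and tangent to $\Gamma$, the Gauss--Green formula on both sides of $\Gamma$ gives
\begin{equation}\label{tangent}
\|\partial_Xf\|_{L^p}\le\|X\|_{L^\infty}\|f\|_\cA .
\end{equation}

Let us check Lemma \ref{divcurl}. Let $\|F\|_\cA\le1$ and $u=\cK F$. Take $X=\nabla^\perp h$, where $h\in W^{2,\infty}$ has compact support and equals the signed distance to $\Gamma$ near $\Gamma$. By \eqref{tangent}, the first step of the proof of Lemma \ref{divcurl} applies with $X$ in place of $b_0$, and gives $\|X\cdot\nabla u\|_{W^{1,p}}\le C$. On the neighborhood $O=\{|X|>\frac12\}$ of $\Gamma$ we use \eqref{recover}, again with $X$ in place of $b_0$. It bounds $Du$ in $L^\infty(O)\cap W^{1,p}(O\setminus\Gamma)$. Next, let $\theta$ be a smooth function which vanishes near $\Gamma$ and equals $1$ outside a compact subset of $O$. Then $2\partial(\theta u)=\theta F+2u\,\partial\theta$ is bounded in $W^{1,p}(\RR^2)$. By \eqref{CZ}, $D(\theta u)$ is bounded in $W^{1,p}(\RR^2)\subset L^\infty$. Altogether $\|u\|_E\le C$.

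Lemma \ref{transport} and Sections \ref{lagrange} and \ref{proof} use only Lemmas \ref{algebra} and \ref{divcurl} and the fact that $\|f\|_\cA$ controls $\|f\|_{L^{3/2}\cap L^\infty}$ and $\|\partial_{b_0}f\|_{L^p}$. They therefore apply without change. Finally, $\psi_t$ is bi-Lipschitz and belongs to $W^{2,p}(\Omega)\subset C^{1+\alpha}(\overline\Omega)$, so $\psi_t(\Gamma)$ is of class $C^{1+\alpha}$. The last assertion follows from \eqref{frozen} as in Section \ref{deduce}.
\end{proof}

\end{document}
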